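\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ov}{ov}

\title{The Cutoff Profile for Conjugacy Class Shuffles on Arbitrary Decks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
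Consider a deck of $n$ cards whose types have multiplicities $\mu_1\ge\dots\ge\mu_m$, shuffled by a conjugacy class with $f$ fixed points. We determine the total variation distance to stationarity up to $o(1)$, for every deck, every class and every time $t\ge3$. When $n-\mu_1\to\infty$, it is the distance between two products of Poisson laws, with means
\[
\frac{\mu_i^2}{n}+\Bigl(\frac fn\Bigr)^t\mu_i\qquad\text{and}\qquad\frac{\mu_i^2}{n},\qquad 2\le i\le m.
\]
The condition $t\ge 3$ cannot be weakened. Shen's profile for random transpositions with equal multiplicities is a special case. We also obtain the Gumbel profile conjectured by Nestoridi and Olesker-Taylor for the $k$-particle interchange process, and the Poisson profile on $\Sym_n$ with no assumption on the class.

The proof has two parts. We first group the steps into three or four blocks, and use them to show that the touched cards are uniformly mixed. We then compute the Hellinger transforms of the resulting measure.
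\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

For a deck of distinct cards, shuffling by a conjugacy class has been studied since Diaconis and Shahshahani \cite{DS} proved cutoff for random transpositions. Teyssier \cite{T20} showed that this walk has a Poisson profile. The same profile holds for cycles of length $o(n)$, by Nestoridi and Olesker-Taylor \cite{NOT1}. It also holds for all classes with at least $\delta n$ fixed points, by Teyssier \cite{T26}, who uses the character bounds of Olesker-Taylor, Teyssier and Th\'evenin \cite{OTT}.

With repeated cards, profiles have been found for particular decks. For random transpositions, Olesker-Taylor and Schmid \cite{OS} treat two types, and \cite{NOT2} treats one repeated type together with a positive proportion of distinct cards. The closest work to ours is that of Shen on $m$ types of equal multiplicity $l$, where cutoff is due to Scarabotti \cite{Sca}. The main theorem of \cite{Shen} gives a Gaussian profile for random transpositions whenever $l\to\infty$. The earlier paper \cite{Shenk} treats cycles in a range of lengths when $l=o(\log n)$, and asks about general conjugacy classes. In another direction, Goenka and Prodromidis \cite{GP} find Gaussian profiles for the balanced urn models of \cite{GHS}, which need not be mean-field.

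We give one formula for all decks and all classes.

\begin{defi}
A \emph{deck} is a partition $\mu=(\mu_1\ge\dots\ge\mu_m)$ of $n$ with $m\ge2$, together with a decomposition $[n]=T_1\sqcup\dots\sqcup T_m$ where $|T_i|=\mu_i$. Put
\[
k:=n-\mu_1,\qquad H:=\Sym_{T_1}\times\dots\times\Sym_{T_m}.
\]
An \emph{arrangement} is a coset $H\sigma$. It records the type of the card $\sigma(x)$ lying at each position $x$. A bar denotes the image in $H\backslash\Sym_n$ of a random permutation or of a measure. We write $U$ for the uniform measure on $\Sym_n$, and $U^\eps$ for the uniform measure on the permutations of sign $\eps$.
\end{defi}

\begin{defi}
For $p\in[0,1]$, set
\[
\Pi_p:=\bigotimes_{i=2}^m\Pois\Bigl(\frac{\mu_i^2}{n}+p\mu_i\Bigr),\qquad
\Sigma(p):=\sum_{i=2}^m\min(np^2,p\mu_i).
\]
\end{defi}

One should think of $p$ as the probability that a given card has never moved. Among the positions $T_i$, about $\mu_i^2/n$ hold a card of type $i$ by chance, and about $p\mu_i$ hold an untouched card. Note that the largest type is omitted.

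\begin{thm}[Theorem \ref{thm:full} in the text]\label{thm:class}
Let $\sigma$ be a product of $t\ge3$ independent uniform elements of a conjugacy class of $\Sym_n$ with $f$ fixed points, and put $p=(f/n)^t$. The deck, the class and $t$ may depend arbitrarily on $n$. Then, as $n\to\infty$,
\[
d_{TV}(\bar\sigma,\bar U)=
\begin{cases}
d_{TV}(\Pi_p,\Pi_0)+o(1)& \text{if } k\to\infty,\\
1-(1-p)^k+o(1)& \text{if $k$ is bounded.}
\end{cases}
\]
When $\mu=(1^n)$, the measure $U$ is to be replaced by $U^{\sgn\sigma}$.
\end{thm}

The statement is false for $t=1$ and $t=2$. Indeed, take $\mu=(1^n)$ and the class of fixed-point-free involutions. Then $p=0$, but $\sigma$ always has an even number of fixed points. See \cite{TT} for more on this well-known obstruction.

The next theorem allows the class of each step to be random. It includes the lazy transposition shuffle of \cite{Shen}, in which two independent uniform positions are swapped at each step.

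\begin{thm}[Theorem \ref{thm:full} in the text]\label{thm:mix}
Suppose that $k\to\infty$ and $\mu\ne(1^n)$. Let $\pi_1,\dots,\pi_t$ be independent random permutations with conjugation invariant laws, each having at least $n^{0.9}$ fixed points almost surely. Put $\sigma=\pi_1\cdots\pi_t$ and $P=\prod_s(\fix(\pi_s)/n)$. Then, with no condition on $t$,
\[
d_{TV}(\bar\sigma,\bar U)=d_{TV}(\E\,\Pi_P,\Pi_0)+o(1).
\]
\end{thm}

To read off the profile, define $p_*$ by $\Sigma(p_*)=1$, and consider the probability measure
\[
\varrho_n:=\sum_{i=2}^m\min(np_*^2,p_*\mu_i)\,\delta_{\mu_i/(np_*)}
\]
on the compact space $[0,\infty]$.

\begin{cor}\label{cor:profile}
Suppose that $k\to\infty$.
\begin{enumerate}
\item The distance $d_{TV}(\Pi_p,\Pi_0)$ tends to $0$ if $p/p_*\to0$, and to $1$ if $p/p_*\to\infty$. If $p/p_*\to x\in(0,\infty)$ and $\varrho_n\to\varrho$ weakly, it tends to $\Psi_\varrho(x):=\E(1-e^Z)_+$, where
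\begin{equation}\label{eq:Z}
\log\E e^{\xi Z}=\int_{[0,\infty]}\frac{u^2\bigl((1+x/u)^\xi-1-\xi x/u\bigr)}{\min(1,u)}\,\varrho(du),\qquad0<\xi<1.
\end{equation}
The integrand is $-\xi x$ at $u=0$ and $-\xi(1-\xi)x^2/2$ at $u=\infty$.
\item For $\mu\neq(1^n)$, the lazy transposition shuffle has cutoff at $\frac n2\log(1/p_*)$ with window of order $n$. If $\varrho_n\to\varrho$, its distance at time $\lfloor\frac n2(\log(1/p_*)+c)\rfloor$ tends to $\Psi_\varrho(e^{-c})$.
\end{enumerate}
\end{cor}

By compactness, this describes all subsequential profiles. Here are four special cases.

\begin{enumerate}
\item If $\mu_m/\sqrt{n/m}\to\infty$, then $p_*=((m-1)n)^{-1/2}$ and $\varrho=\delta_\infty$. The profile is $2\Phi(x/2)-1$, whatever the individual multiplicities are. For $\mu=(l^m)$ with $l\to\infty$, transpositions at time $\frac n2(\log n-\frac12\log l+c)$ give $x=(1+o(1))e^{-c}\sqrt{1-1/m}$. This is the main theorem of \cite{Shen}.

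\item If $\mu=(n-k,1^k)$ with $k\to\infty$ and $k=o(n)$, then $p_*=1/k$ and $\varrho=\delta_0$. The transposition shuffle is the $k$-particle interchange process on the complete graph. Its distance at time $\frac n2(\log k+c)$ tends to $1-\exp(-e^{-c})$, the Gumbel profile conjectured in \cite{NOT2}.

\item If $\mu=(1^n)$, the distance is $d_{TV}(\Pois(1+np),\Pois(1))+o(1)$ for every class and every $t\ge3$. This removes the hypothesis $f\ge\delta n$ from the profile theorem of \cite{T26}. Together with Lemma \ref{lem:lower}, it proves the total variation part of the conjecture in \cite[Section 1.1.2]{OTT} that cutoff holds whenever $f/\sqrt n\to\infty$.

\item Profiles of mixed type also occur. Take $\lfloor\sqrt n\rfloor$ distinct cards, and split the others as evenly as possible into two types. At $p=x/\sqrt n$ the distance tends to $\Phi(1+x/2)-e^{-x}\Phi(1-x/2)$.
\end{enumerate}

We follow the plan of Jain and Sawhney \cite{JS}, carried over to the quotient in \cite{Shen}, and compare the shuffle with the following measure. Apart from normalization, it is theirs.

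\begin{defi}
Let $\xi_s$ be the law of a permutation that fixes a uniform $s$-subset of $[n]$ pointwise and is uniform on the complement. The \emph{planted measure} is
\[
\nu_\gamma:=\sum_{s=0}^n e^{-\gamma}\frac{\gamma^s}{s!}\,\xi_s .
\]
Its total mass is at least $1-\gamma/n$.
\end{defi}

\begin{defi}
A \emph{class product} is a product $\sigma=\pi_1\cdots\pi_t$ of independent permutations, each uniform on some conjugacy class. Put $\phi_s=\fix(\pi_s)/n$, and call $p=\prod_s\phi_s$ its \emph{parameter}. The product is \emph{balanced} if $p>0$ and $\phi_s\ge p^{1/3}$ for all $s$, or if at least three of the $\phi_s$ vanish.
\end{defi}

\begin{thm}[Theorem \ref{thm:approx} in the text]\label{thm:approxintro}
If $\sigma$ is a balanced class product with $p\to0$ and $mp=O(1)$, and $\mu\ne(1^n)$, then the law of $\bar\sigma$ is within $o(1)$ of $\bar\nu_{np}$.
\end{thm}

In \cite{Shen}, the approximation comes from an $L^2$ estimate for the law of the walk. For general decks the $L^2$ distance to stationarity can be very large inside the cutoff window, because an untouched card of a rare type has a huge likelihood ratio. We therefore condition before applying Fourier analysis.

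We cut the walk into three or four blocks and condition on their conjugacy classes. If $m=o(n)$, the blocks show that $\sigma$ has few short cycles. We then condition on the untouched cards and on the cycle type of $\sigma$, and prove that this single class mixes the rest of the deck. If $m$ is of order $n$, we bound the characters of the blocks directly. Here we separate the fixed points by the branching rule and apply the Larsen--Shalev bound \cite{LS} to the remainder. That idea is taken from \cite{OTT}, which also reaches classes of small support by a bootstrapping argument. The truncation to diagrams with a long first row goes back to \cite{T20}.

Finally, we identify the law of the likelihood ratio of $\bar\nu_\gamma$ through its Hellinger transform, a standard tool in Le Cam's theory of experiments \cite{LC}. This replaces the combinatorial central limit theorem used in \cite{Shen}, and it handles the Gaussian, Poisson and Gumbel contributions together.

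\subsection{What remains open?}

We give no rate of convergence, and we do not address the $L^2$ part of the conjecture in \cite{OTT}. The exponent $0.9$ in Theorem \ref{thm:mix} has not been optimized. It would also be interesting to know exactly which classes and decks satisfy the formula at $t=2$, and to treat shuffles such as star transpositions, which are not conjugation invariant.

\subsection{Notation}

All limits are along arbitrary sequences with $n\to\infty$. The estimates are therefore uniform, and we may pass to subsequences. The letter $C$ denotes an absolute constant and $C_A$ a constant depending on $A$; both may change from line to line. The symbols $O_{\PP}$ and $o_{\PP}$ refer to bounds in probability.

We write $\|\cdot\|$ for the $\ell^1$ norm of a signed measure, and $\|\cdot\|_1,\|\cdot\|_2$ for norms of functions with respect to $U$. Further, $(a)_s$ is the falling factorial, $c_j(\sigma)$ is the number of $j$-cycles of $\sigma$, $\fix=c_1$, and $\Phi$ is the standard normal distribution function.

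\subsection{Outline of the paper}

Section \ref{sec:approx} proves Theorem \ref{thm:approxintro}. Section \ref{sec:tv} compares the planted measure with $\Pi_p$, and deduces Theorems \ref{thm:class} and \ref{thm:mix} and Corollary \ref{cor:profile}.

\section{Approximating the shuffle by the planted measure}\label{sec:approx}

We prove Theorem \ref{thm:approxintro} in the following form, which includes distinct cards.

\begin{thm}\label{thm:approx}
Let $\sigma$ be a balanced class product with $p\to0$ and $mp=O(1)$.
\begin{enumerate}
\item If $\mu\ne(1^n)$, then $\|\PP(\bar\sigma\in\cdot)-\bar\nu_{np}\|\to0$.
\item If $\mu=(1^n)$, then $d_{TV}(\sigma,U^{\sgn\sigma})=\frac12\|\nu_{np}-U\|+o(1)$.
\end{enumerate}
\end{thm}

\subsection{Background on characters}

Our reference for the standard facts is \cite[Chapter I]{Mac}. For $\la\vdash n$, let $\chi_\la$ be the irreducible character, $d_\la$ its degree and $\la'$ the conjugate partition. The \emph{level} of $\la$ is $r=n-\la_1$, and $\la^*\vdash r$ is $\la$ without its first row. There are at most $2^r$ partitions of size at most $r$, and $e^{O(\sqrt n)}$ partitions of $n$. We write $d_{\la/\kappa}$ for the number of standard tableaux of shape $\la/\kappa$, and $K_{\la,\mu}$ for the Kostka number.

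If $\sigma$ is uniform on a class, then Cauchy--Schwarz and Plancherel's formula on the quotient (see \cite[Section 2.1]{Shen}) give
\begin{equation}\label{eq:L2}
4\,d_{TV}(\bar\sigma,\bar U)^2\le\sum_{\la\ne(n)}\frac{K_{\la,\mu}}{d_\la}\chi_\la(\sigma)^2 .
\end{equation}
Only diagrams with at most $m$ rows contribute. For these, the hook-content formula reads
\begin{equation}\label{eq:content}
s_\la(1^m)=\frac{d_\la}{|\la|!}\prod_{(i,j)\in\la}(m+j-i).
\end{equation}
We also have
\begin{equation}\label{eq:dim}
\binom{n-r}{r}d_{\la^*}\le d_\la\le\binom nr d_{\la^*}.
\end{equation}
For the lower bound when $r\le n/2$, count the tableaux whose first row begins with $1,\dots,r$. The only deep input is the following.

\begin{thm}[Larsen--Shalev {\cite[Theorem 1.1]{LS}}]\label{thm:LS}
For every $\delta>0$ and all sufficiently large $N$, every fixed-point-free $\rho\in\Sym_N$ and every $\kappa\vdash N$ satisfy $|\chi_\kappa(\rho)|\le d_\kappa^{1/2+\delta}$.
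\end{thm}

\subsection{Untouched cards and short cycles}

For a class product, let $V$ be the set of points fixed by every step.

\begin{lemma}\label{lem:untouched}
For every class product, the following hold.
\begin{enumerate}
\item $\E|V|=np$, $\Var|V|\le np$, and $\E(\fix(\sigma)-|V|)\le2$.
\item If $1\le|D|=a\le n/2$, then $0\le p^a-\PP(D\subset V)\le a^2p^{a-1}/n$.
\item If the product is balanced and $p\to0$, then $d_{TV}(|V|,\Pois(np))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fix-1=\chi_{(n-1,1)}$, we have
\[
\E\fix(\sigma)=1+(n-1)\prod_s\frac{n\phi_s-1}{n-1}\le2+np.
\]
If $p=0$, then $V$ is empty and there is nothing more to prove. Otherwise put $S=\sum_s(1/\phi_s-1)\le1/p$. The fixed sets of the steps are independent and uniform given their sizes, so
\[
\PP(D\subset V)=\prod_s\frac{(n\phi_s)_a}{(n)_a}=p^a\prod_s\prod_{i<a}\Bigl(1-\frac{i(1/\phi_s-1)}{n-i}\Bigr)_+ .
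\]
This lies between $p^a(1-a^2S/n)$ and $p^a$, which proves (1) and (2). The case $a=2$ also gives $1-\Var|V|/(np)\le p+pS$.

To condition on $x\in V$, replace a uniform element by $x$ in each fixed set that misses $x$. This can only shrink $V\setminus\{x\}$, so the indicators of the events $x\in V$ are negatively related. For a sum $W$ of such indicators, \cite[Corollary 2.C.2]{BHJ} states that $d_{TV}(W,\Pois(\E W))\le1-\Var W/\E W$. In the balanced case $1/\phi_s-1\le p^{-1/3}\log(1/\phi_s)$. Hence $pS\le p^{2/3}\log(1/p)\to0$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:blocks}
A balanced class product with $p<1$ has the law of $\rho_b\cdots\rho_1$, where $b\in\{3,4\}$ and the $\rho_i$ are independent class products with parameters $p^{\tau_i}$. Here $\frac1{10}\le\tau_i\le\frac25$ and $\sum_i\tau_i=1$.
\end{lemma}

\begin{proof}
If $p>0$, give step $s$ the weight $\log\phi_s/\log p\le1/3$. If $p=0$, give weight $1/3$ to three steps with $\phi_s=0$, and weight $0$ to the others. Start from singleton groups, and merge the two lightest groups as long as their total weight is at most $2/5$.

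All final weights are at most $2/5$, and three or four groups remain. With three groups, the least weight $\tau$ is at least $1/5$. With four, $\tau+(1-\tau)/3>2/5$, so $\tau>1/10$. Class functions commute under convolution, so we may reorder the steps according to the groups.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $b\in\{3,4\}$, and let $\rho_1,\dots,\rho_b$ be independent and uniform on classes with $f_1,\dots,f_b$ fixed points. Put $\eta=\max_i\prod_{i'\ne i}(f_{i'}/n)$. Then
\[
\E\,c_j(\rho_b\cdots\rho_1)\le Cj^2(1+n\eta^2)\qquad\text{for all }j\ge2.
\]
\end{lemma}

\begin{proof}
It suffices to show that a given point $x$ lies in a $j$-cycle with probability $O(j^3/n+j^2\eta^2)$. Put $N=bj$. We may assume that $N+1\le n/2$.

Write $\rho_i=g_i\alpha_ig_i^{-1}$, with $\alpha_i$ deterministic and the $g_i$ independent and uniform. Call $g_i^{-1}(y)$ the \emph{$i$-label} of $y$. Starting at $x$, apply $\rho_1,\dots,\rho_b,\rho_1,\dots$ for $N$ steps, and reveal all labels of each point at its first visit. A step by $\rho_i$ applies $\alpha_i$ to the $i$-label. If the step reaches a new point, the other $b-1$ labels of that point are \emph{drawn} uniformly from the unused labels, of which there are at least $n/2$ for each index. All $b$ labels of $x$ count as drawn.

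A \emph{collision} occurs if some drawn $i$-label equals $\alpha_i^u(a)$, where $|u|\le N+1$ and $a$ is an earlier drawn $i$-label. This has probability $O(j^3/n)$. A visited point is \emph{dead} if at least $b-1$ of its drawn labels are fixed by the corresponding $\alpha_i$. Given the past, a new point is dead with probability at most $b2^{b-1}\eta$. So there are two dead points with probability $O(j^2\eta^2)$.

Now suppose that $x$ lies in a $j$-cycle and that no collision occurs. We shall find two dead points. Let each drawn $i$-label start an \emph{$i$-string}, consisting of its point, and let a new point reached from $y$ by $\rho_i$ join the $i$-string of $y$. Each new point is attached to one old string and to $b-1$ new ones. Hence the incidence graph of points and strings is a tree. The $i$-labels in an $i$-string have the form $\alpha_i^u(a)$ with $0\le u\le N$, where $a$ is its drawn label. As there is no collision, every step by $\rho_i$ stays within an $i$-string.

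Delete the strings that contain only one point. Since $j\ge2$, the remaining tree contains at least two points. It therefore has two leaves, and its leaves are points. Let $y$ be a leaf, and let $i$ be the index of its only remaining string. The walk is closed, so we may extend it periodically. At some time it enters $y$ from another point, necessarily by $\rho_i$, and its next $b-1$ steps must stay at $y$. Thus $\rho_{i'}$ fixes $y$ for all $i'\ne i$. If $y\ne x$, then $y$ was first reached by $\rho_i$, so its labels with $i'\neq i$ were drawn. In either case $y$ is dead.
\end{proof}

\subsection{Character estimates for decks with $o(n)$ types}

\begin{prop}\label{prop:few}
Fix $A$. Let $\sigma$ be uniform on a class with $c_1\le A$ and $c_j\le j^4\Lambda$ for all $j\ge2$, where $\Lambda\ge1$ and $m\Lambda=o(n)$. Then $d_{TV}(\bar\sigma,\bar U)\to0$ for every deck with at most $m$ types.
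\end{prop}

\begin{proof}
We bound \eqref{eq:L2}. Let $\la$ have level $r\ge1$ and $h+1\le m$ rows, so that $h\le\min(m,r)$. By Frobenius' formula, $\chi_\la(\sigma)$ is the coefficient of $x_0^{\la_1+h}x_1^{\la_2+h-1}\cdots x_h^{\la_{h+1}}$ in
\[
\prod_{i<i'}(x_i-x_{i'})\prod_j(x_0^j+\dots+x_h^j)^{c_j}.
\]
Expand the second product by assigning each cycle to a variable. Each assignment contributes $0$ or $\pm1$. The first product has degree $h$ in $x_0$, so an assignment can contribute only if the cycles assigned to $x_1,\dots,x_h$ have total length at most $r$. Hence
\begin{equation}\label{eq:frob}
|\chi_\la(\sigma)|\le u^{-r}\prod_j(1+hu^j)^{c_j},\qquad0<u\le1.
\end{equation}

\emph{Small levels.} Suppose that $r\le n/4$, and take $u^2=\frac14\min(1,r/(h\Lambda))$. Then $h\sum_jc_ju^j\le Ah+Ch\Lambda u^2\le C_Ar$, so
\[
\chi_\la(\sigma)^2\le C_A^r(1+h\Lambda/r)^r.
\]
A semistandard tableau of weight $\mu$ is determined by its part below the first row, so $K_{\la,\mu}\le s_{\la^*}(1^m)$. By \eqref{eq:content} and \eqref{eq:dim}, this gives $K_{\la,\mu}/d_\la\le(2(m+r)/n)^r$. Moreover $(m+r)(1+h\Lambda/r)\le r+3m\Lambda$. The total contribution of level $r$ to \eqref{eq:L2} is therefore at most
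\[
\bigl(C_A(r+m\Lambda)/n\bigr)^r.
\]
Choose $\delta=\delta(A)\in(0,1/4)$ so that, for large $n$, this is at most $2^{-r}$ for all $r\le\delta n$. It tends to zero for each fixed $r$. By dominated convergence, the levels $r\le\delta n$ contribute $o(1)$.

\emph{Large levels.} Suppose that $r>\delta n$, and number the boxes of $\la$ row by row. The $a$-th box has content less than $a$. If it lies below the first row, in column $j$, then $a\ge\la_1+j\ge2j$, so its content is less than $a/2$. For $a\ge2m$ we have $m+a/2\le\frac23(m+a)$. Since $K_{\la,\mu}\le s_\la(1^m)$ and $m=o(n)$, formula \eqref{eq:content} gives
\[
\frac{K_{\la,\mu}}{d_\la}\le\Bigl(\frac23\Bigr)^{r-2m}\binom{n+m}{m}\le\Bigl(\frac23\Bigr)^{\delta n}e^{o(n)}.
\]
The number $\ell$ of cycles of $\sigma$ is at most $A+\Lambda J^5+n/J$ for every integer $J\ge1$. Taking $J=\lceil(n/\Lambda)^{1/6}\rceil$, we get
\[
\ell\log m\le A\log m+Cn(m\Lambda/n)^{1/6}=o(n).
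\]
By \eqref{eq:frob} with $u=1$, we have $|\chi_\la(\sigma)|\le m^\ell=e^{o(n)}$. There are $e^{o(n)}$ diagrams, so the large levels also contribute $o(1)$.
\end{proof}

\subsection{Character estimates on the full symmetric group}

The density of $\xi_s$ with respect to $U$ is $(\fix)_s$. Hence that of $\nu_\gamma$ is
\[
h_\gamma:=e^{-\gamma}(1+\gamma)^{\fix}.
\]

\begin{prop}\label{prop:many}
Fix $A$, and let $b$ and the $\tau_i$ be as in Lemma \ref{lem:blocks}. Let $\rho_1,\dots,\rho_b$ be independent and uniform on classes with $f_i\le An^{1-\tau_i}$ fixed points. Put $\gamma=n\prod_i(f_i/n)$, and let $\eps$ be the sign of $\rho_b\cdots\rho_1$. Then the density $g$ of this product satisfies
\[
\|g-(1+\eps\sgn)h_\gamma\|_2\to0.
\]
\end{prop}

\begin{proof}
We have $g=\sum_\la a_\la\chi_\la$, where
\[
a_\la=d_\la^{1-b}\prod_i\chi_\la(\rho_i),\qquad a_{\la'}=\eps a_\la.
\]
Let $\rho$ be one of the $\rho_i$, with corresponding $f$ and $\tau$. Let $\rho^\circ\in\Sym_{n-f}$ be $\rho$ with its fixed points deleted. The branching rule and Theorem \ref{thm:LS} give, for large $n$,
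\begin{equation}\label{eq:branch}
\chi_\la(\rho)=\sum_{\kappa\vdash n-f,\ \kappa\subset\la}d_{\la/\kappa}\,\chi_\kappa(\rho^\circ),\qquad|\chi_\kappa(\rho^\circ)|\le d_\kappa^{0.55}.
\end{equation}

\emph{Levels $r\ge n^{0.95}$, with $\la_1\ge\la_1'$.} We first check that $\log d_\la\ge cn^{0.95}$ for an absolute $c>0$. If $\la_1<n/10$, all hook lengths are at most $n/5$, and $d_\la\ge(5/e)^n$. Otherwise, apply \eqref{eq:dim} to a subdiagram consisting of the first row and $s=\min(r,\lfloor n/20\rfloor)$ further boxes. This gives $d_\la\ge\binom{\la_1}{s}\ge2^s$.

Now $\sum_\kappa d_{\la/\kappa}\le n^f$ and $d_\kappa\le d_\la$, so $|\chi_\la(\rho)|\le n^fd_\la^{0.55}$. As $b\ge3$ and $f\le An^{0.9}$, it follows that
\[
|a_\la|\le d_\la^{-0.35}\exp(C_An^{0.9}\log n).
\]
The sum of $a_\la^2$ over these diagrams tends to zero.

\emph{Levels $1\le r<n^{0.95}$.} For a term of \eqref{eq:branch}, put $s=|\kappa^*|$, $a=r-s$ and $D=d_{\la^*/\kappa^*}$. Restricting the representation $\la^*$ to $\Sym_s$ shows that $d_{\la^*}\ge Dd_{\kappa^*}$. Inducing $\kappa^*$ to $\Sym_r$ shows that $Dd_{\la^*}\le(r!/s!)d_{\kappa^*}$. Hence $D\le r^{a/2}$. Using \eqref{eq:dim} and the inequality $1/j!\le e^r/r^j$, we also have
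\[
d_{\la/\kappa}\le\binom faD\le e^r\Bigl(\frac fr\Bigr)^aD,\qquad
d_\kappa\le e^r\Bigl(\frac nr\Bigr)^sd_{\kappa^*},\qquad
d_\la\ge\Bigl(\frac n{2r}\Bigr)^rDd_{\kappa^*}.
\]
Since $1-\tau\ge0.6$, $\tau\ge0.1$ and $r/n\le n^{-1/20}$, these bounds yield
\begin{equation}\label{eq:term}
\frac{d_{\la/\kappa}\,d_\kappa^{0.55}}{d_\la^{1-\tau}}
\le C^r\bigl(fn^{\tau-1}r^{-\tau/2}\bigr)^a\Bigl(\frac rn\Bigr)^{(0.45-\tau)s}
\le C_A^r\,r^{-a/20}\,n^{-s/400}.
\end{equation}
There are at most $2^r$ terms in \eqref{eq:branch}, so $|\chi_\la(\rho)|\le(C_Ar^{-1/400})^rd_\la^{1-\tau}$. Because $\sum_i(1-\tau_i)=b-1$, we obtain $|a_\la|\le(C_Ar^{-1/400})^{br}$. Combining the two ranges,
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\sum_{\la_1\ge\la_1',\ n-\la_1>R}a_\la^2=0.
\end{equation}

\emph{Bounded levels.} Fix $r$. By \eqref{eq:dim}, $d_\la=(1+o(1))d_{\la^*}n^r/r!$. The term $s=0$ in \eqref{eq:branch} is $\binom frd_{\la^*}$. By \eqref{eq:term}, the other terms are $o(d_\la^{1-\tau})$. Therefore $\chi_\la(\rho)/d_\la=(f/n)^r+o(n^{-\tau r})$, and
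\[
a_\la=d_{\la^*}\gamma^r/r!+o(1).
\]

It remains to expand $h_\gamma$. The function $(\fix)_s$ is the permutation character on ordered $s$-tuples, so it equals $\sum_\la d_{\la/(n-s)}\chi_\la$. Here $d_{\la/(n-s)}\le\binom srd_{\la^*}$, with equality when $n-s\ge r$. The coefficient of $\chi_\la$ in $h_\gamma$ thus lies in $[0,d_{\la^*}\gamma^r/r!]$. Since $\gamma$ is bounded, it is $d_{\la^*}\gamma^r/r!+o(1)$ for fixed $r$. The squares of the coefficients at level $r$ sum to at most $\gamma^{2r}/r!$. In particular,
\begin{equation}\label{eq:hL2}
\|h_\gamma\|_2^2\le e^{\gamma^2}.
\end{equation}
To finish, truncate $h_\gamma$ to the diagrams of level at most $R$, and truncate $g$ to these diagrams and their conjugates. Use $\chi_{\la'}=\sgn\cdot\chi_\la$ and \eqref{eq:tail}, letting first $n$ and then $R$ tend to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

Write $\sigma=\rho_b\cdots\rho_1$ as in Lemma \ref{lem:blocks}. Given their cycle types, the blocks are independent and uniform on their classes. We may assume that $m/n$ converges.

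\emph{Case 1: $m=o(n)$.} Put $\hat p=\max(p,1/n)$, so that $\hat p\to0$ and $m\hat p=O(1)$. By Lemma \ref{lem:untouched}(1) and Markov's inequality, $\fix(\rho_i)=O_{\PP}(n\hat p^{\,\tau_i})$. The quantity $\eta$ of Lemma \ref{lem:cycles} is therefore $O_{\PP}(\hat p^{\,3/5})$. Set
\[
\Lambda=1+\sum_{j\ge2}c_j(\sigma)/j^4.
\]
Applying that lemma conditionally on the cycle types of the blocks, we get $\Lambda=O_{\PP}(1+n\hat p^{\,6/5})$. Hence $m\Lambda/n=o_{\PP}(1)$. By Lemma \ref{lem:untouched}(1), we also have $|V|=o_{\PP}(n)$ and $\fix(\sigma)-|V|=O_{\PP}(1)$.

The joint law of the steps is invariant under simultaneous conjugation. So, given $V$ and the cycle type of $\sigma$, the restriction of $\sigma$ to $[n]\setminus V$ is uniform on its class. Apply Proposition \ref{prop:few} to the deck $[n]\setminus V$, on the event $\fix(\sigma)-|V|\le A$, and then let $A\to\infty$. We find that the law of $\bar\sigma$ is within $o(1)$ of that obtained by fixing $V$ and permuting the other cards uniformly. Given its size, $V$ is a uniform subset, so this law is $\E\,\bar\xi_{|V|}$. Lemma \ref{lem:untouched}(3) completes this case.

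\emph{Case 2: $m/n$ has a positive limit.} Now $np=O(1)$. By Lemma \ref{lem:untouched}(1) and Chebyshev's inequality,
\[
\fix(\rho_i)/n^{1-\tau_i}=(np)^{\tau_i}+o_{\PP}(1).
\]
Apply Proposition \ref{prop:many} conditionally on the cycle types of the blocks. Its parameter $\gamma$ is $np+o_{\PP}(1)$, and $\|h_\gamma-h_{np}\|_1\le2|\gamma-np|$. The sign $\eps$ of $\sigma$ is deterministic. Thus the density of $\sigma$ is within $o(1)$ of $(1+\eps\sgn)h_{np}$ in $\|\cdot\|_1$.

Let $\theta=(x\,y)$ be a transposition. For uniform $\pi$, we have $\fix(\theta\pi)=\fix(\pi)$ unless $\pi\{x,y\}$ meets $\{x,y\}$, an event of probability at most $4/n$. So if $F$ is a function of $\fix$ with $\|F\|_2=O(1)$, and $\psi=\sgn\cdot F$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:sign}
\|\psi+\psi(\theta\,\cdot)\|_1=O(n^{-1/2}).
\end{equation}
If $\mu\ne(1^n)$, choose $\theta\in H$ and $F=h_{np}$, which is allowed by \eqref{eq:hL2}. The signed measure $\psi U$ then has an image of norm $o(1)$ in the quotient. This proves (1).

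If $\mu=(1^n)$, then
\[
d_{TV}(\sigma,U^\eps)=\tfrac12\,\E_U\bigl[(1+\eps\sgn)\,|h_{np}-1|\bigr]+o(1).
\]
By \eqref{eq:sign} with $F=|h_{np}-1|$, the term containing $\sgn$ is $o(1)$. This proves (2).\qed

\section{From the planted measure to the cutoff profile}\label{sec:tv}

The following statement contains Theorems \ref{thm:class} and \ref{thm:mix}.

\begin{thm}\label{thm:full}
Let $\pi_1,\dots,\pi_t$ be independent with conjugation invariant laws. Put $\sigma=\pi_1\cdots\pi_t$ and $P=\prod_s(\fix(\pi_s)/n)$.
\begin{enumerate}
\item If $k$ is bounded, then $d_{TV}(\bar\sigma,\bar U)=1-\E(1-P)^k+o(1)$.
\item Suppose that $k\to\infty$ and that one of the following holds:
\begin{enumerate}
\item $t\ge3$ and all the steps are uniform on the same class;
\item $\mu\ne(1^n)$ and every step has at least $n^{0.9}$ fixed points almost surely.
\end{enumerate}
Then $d_{TV}(\bar\sigma,\bar U)=d_{TV}(\E\,\Pi_P,\Pi_0)+o(1)$, where $U$ is replaced by $U^{\sgn\sigma}$ if $\mu=(1^n)$.
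\end{enumerate}
\end{thm}

Define the following functions of the arrangement:
\[
X_i(\sigma):=|\{x\in T_i:\sigma(x)\in T_i\}|,\qquad1\le i\le m.
\]
Let $Y_2,\dots,Y_m$ denote the coordinates under $\Pi_p$. For finite measures, put $\ov(\alpha,\alpha')=\sum_z\min(\alpha(z),\alpha'(z))$. This overlap is monotone, subadditive and $1$-Lipschitz in $\alpha$. For probability measures it equals $1-d_{TV}(\alpha,\alpha')$. We shall use the elementary bounds
\begin{equation}\label{eq:Sigma}
\min(np^2,pk)\le\Sigma(p)\le np,\qquad x\Sigma(p)\le\Sigma(xp)\le x^2\Sigma(p)\quad(x\ge1).
\end{equation}

\subsection{Before the window}

\begin{lemma}\label{lem:lower}
Let $0<q\le1$ and $\Sigma=\Sigma(q)$. There is a set of arrangements that has probability at most $C/\Sigma$ under $\bar U$ and $\bar U^{\pm1}$, and at least $1-C/\Sigma$ under every class product with parameter $p\ge q$. There is also a set that has probability at most $C/\Sigma$ under $\Pi_0$, and at least $1-C/\Sigma$ under every $\Pi_p$ with $p\ge q$.
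\end{lemma}

\begin{proof}
Put $\gamma=nq$. We may assume that $\Sigma\ge20$, and then $\gamma\ge20$. Let $w_1=0$ and $w_i=\min(1,\gamma/\mu_i)$ for $i\ge2$, and set
\[
W=\sum_iw_iX_i,\qquad M=\sum_iw_i\mu_i^2/n.
\]
Note that $q\sum_iw_i\mu_i=\Sigma$ and $\sum_iw_i^2\mu_i^2/n\le\Sigma$.

First let $\sigma$ be uniform on a class with $c$ fixed points. Equivalently, fix $\sigma$ and choose the sets $T_i$ uniformly. Then
\[
\E X_i=\frac{\mu_i^2}{n}+(c-1)\frac{\mu_i(n-\mu_i)}{n(n-1)}.
\]
As $\mu_i\le n/2$ for $i\ge2$, we get $\E W=M+(c-1)\Delta$ with $\Sigma/(2\gamma)\le\Delta\le\Sigma/\gamma$.

Write $W=\sum_xW_x$, where $W_x=\sum_iw_i\mathbf 1\{x,\sigma(x)\in T_i\}$, and put
\[
Q=\sum_x\E W_x^2=\sum_iw_i^2\,\E X_i\le\Sigma+c\Sigma/\gamma.
\]
Each set $\{x,\sigma(x)\}$ meets $\{y,\sigma(y)\}$ for at most three values of $y$. These pairs contribute at most $3Q$ to $\Var W$. If the two sets are disjoint, of sizes $a,a'\le2$, they lie in $T_i$ and $T_{i'}$ respectively with probability at most $(\mu_i)_a(\mu_{i'})_{a'}/(n)_{a+a'}$. So $\E W_xW_y\le(1+C/n)\E W_x\E W_y$, and the disjoint pairs contribute at most $C(\E W)^2/n\le CQ$. Therefore
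\[
\Var W\le C\Sigma(1+c/\gamma).
\]
By Chebyshev's inequality, the event $\{W>M+\Sigma/10\}$ has probability at most $C/\Sigma$ if $c\le\gamma/20$, and at least $1-C/\Sigma$ if $c\ge\gamma/2$.

Now condition on the cycle type. Under $U$ or $U^{\pm1}$, Markov's inequality gives $c\le\gamma/20$ with probability at least $1-C/\gamma$. For a class product with $p\ge q$, Lemma \ref{lem:untouched}(1) gives $c\ge|V|\ge\gamma/2$ with probability at least $1-4/\gamma$. Since $\gamma\ge\Sigma$, the first claim follows.

Under $\Pi_p$, the sum $\sum_iw_iY_i$ has mean $M+(p/q)\Sigma$ and variance at most $(1+p/q)\Sigma$. The same threshold proves the second claim.
\end{proof}

\subsection{Decks with one dominant type}

\begin{lemma}\label{lem:sparse}
Suppose that $k=o(\sqrt n)$. Let $B=[n]\setminus T_1$, and let $\mathcal E$ be the set of arrangements with $\sigma(B)\cap B=\emptyset$. Then $\bar U(\mathcal E)\to1$. For every class product, the law of $\bar\sigma$ restricted to $\mathcal E$ is a multiple of $\bar U$. If $pk=O(1)$, then
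\[
\PP(\bar\sigma\in\mathcal E)=(1-p)^k+o(1).
\]
\end{lemma}

\begin{proof}
A union bound gives $\bar U(\mathcal E)\ge1-k^2/n$. The arrangement is determined by $\sigma^{-1}|_B$. On $\mathcal E$ this map is a uniform injection into $T_1$, by invariance under conjugation by $\Sym_{T_1}$.

For $x\ne y$ we have $\PP(\sigma(x)=y)\le1/(n-1)$. By Lemma \ref{lem:untouched}(1), $\PP(\sigma(x)=x,\ x\notin V)\le2/n$. Hence $\PP(\bar\sigma\in\mathcal E)=\PP(V\cap B=\emptyset)+O(k^2/n)$. By inclusion--exclusion and Lemma \ref{lem:untouched}(2),
\[
\bigl|\PP(V\cap B=\emptyset)-(1-p)^k\bigr|\le\sum_{a\ge1}\frac{k^a}{a!}\cdot\frac{a^2p^{a-1}}{n}=O(k/n).\qedhere
\]
\end{proof}

\subsection{The likelihood ratio inside the window}

In this subsection we assume that
\begin{equation}\label{eq:window}
\Sigma(q)=O(1),\qquad nq^2\to\beta\in[0,\infty),
\end{equation}
and we put $\gamma=nq$ and $z_i=\gamma/\mu_i$.

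If $\beta>0$, call a type \emph{large} when $\mu_i>n^{3/4}$. If $\beta=0$, no type is called large. Suppose that $\beta>0$. Each large type $i\ge2$ contributes $nq^2$ to $\Sigma(q)$, so there are $O(1)$ large types. The other types satisfy $\mu_i=O(n^{1/4}\min(\gamma,\mu_i))$, and $\sum_{i\ge2}\min(\gamma,\mu_i)=\Sigma(q)/q=O(\sqrt n)$. Their total size is therefore $O(n^{3/4})$. In particular, type $1$ is large.

\begin{lemma}\label{lem:RG}
Let $\zeta\in[0,1]$, possibly depending on $n$. Let $N_i\sim\Pois(\theta_i)$, $1\le i\le m$, be independent, where $\theta_i\le\zeta q\mu_i$ for all types and $\theta_i=(\zeta+o(1))q\mu_i$ for large types. With $N=\sum_iN_i$, put
\[
R=\prod_i\frac{(\mu_i)_{N_i}}{\mu_i^{N_i}}\in[0,1],\qquad G=\frac{n^N}{(n)_N}\ \text{ if }N\le n,\qquad G=0\ \text{ otherwise}.
\]
Then $R=e^{-\zeta^2\beta/2}+o_{\PP}(1)$, $G=e^{\zeta^2\beta/2}+o_{\PP}(1)$, and $\E G^2=O(1)$.
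\end{lemma}

\begin{proof}
The factors of $R$ from types that are not large have a product at least $1-\sum\binom{N_i}2/\mu_i$, summed over those types. This sum has mean at most $q^2\sum\mu_i=o(1)$.

For a large type, $q\mu_i\to\infty$, so $N_i=(\zeta+o_{\PP}(1))q\mu_i$. The logarithm of its factor is
\[
-N_i^2/(2\mu_i)+o_{\PP}(1)=-\zeta^2q^2\mu_i/2+o_{\PP}(1).
\]
Summing over the large types gives the claim for $R$. Likewise $N/\sqrt n=\zeta\sqrt\beta+o_{\PP}(1)$, which gives the claim for $G$.

For $a\le n$, we have $\log(n^a/(n)_a)\le n\int_0^{a/n}-\log(1-v)\,dv\le a^2/n$. So $G=O(1)$ when $N\le e^4\gamma$. A value $N=a$ with $e^4\gamma<a\le n$ contributes at most $(e\gamma/a)^ae^{2a}\le e^{-a}$ to $\E G^2$.
\end{proof}

\begin{prop}\label{prop:planted}
Assume \eqref{eq:window}. For every sequence of measures $\omega$ on $[0,1]$ of mass at most one,
\[
\ov\Bigl(\int\bar\nu_{x\gamma}\,\omega(dx),\ \bar U\Bigr)=\ov\Bigl(\int\Pi_{xq}\,\omega(dx),\ \Pi_0\Bigr)+o(1).
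\]
\end{prop}

\begin{proof}
For $x\in[0,1]$, define
\[
L_x=e^{-x\gamma+x^2\beta/2}\prod_{i=1}^m(1+xz_i)^{X_i},\qquad
L_x^*=\prod_{i=2}^me^{-xq\mu_i}(1+xz_i)^{Y_i}=\frac{d\Pi_{xq}}{d\Pi_0}.
\]
Expectations involving $L$ are taken under $\bar U$, and those involving $L^*$ under $\Pi_0$.

\emph{Step 1: the density of the planted measure.} For $\mathbf a=(a_1,\dots,a_m)$ with $a_i\le\mu_i$, let $\bar U_{\mathbf a}$ be the law of the following arrangement: fix $a_i$ uniformly chosen points of each $T_i$, and permute the other points uniformly.

Let $S$ be a set with $|S\cap T_i|=a_i$. The event that $\sigma(S\cap T_i)\subset T_i$ for all $i$ has $\bar U$-probability $\prod_i(\mu_i)_{a_i}/(n)_{|S|}$. Conditioning on it has the same effect on the arrangement as fixing $S$ pointwise. Expand $\prod_i(1+y_i)^{X_i}$ as a sum over the sets $S$ for which this event occurs. For any $y_i\ge0$, this gives the identity of measures
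\begin{equation}\label{eq:identity}
\prod_{i=1}^m(1+y_i)^{X_i}\,\bar U=e^{\sum_i\theta_i}\,\E\bigl[GR^2\,\bar U_{(N_1,\dots,N_m)}\bigr],\qquad\theta_i=y_i\mu_i^2/n,
\end{equation}
where $N_i$, $R$ and $G$ are defined as in Lemma \ref{lem:RG}.

Take $y_i=xz_i$, so that $\theta_i=xq\mu_i$. In $\nu_{x\gamma}$, the planted set has type counts $\mathbf a$, of total $s\le n$, with weight
\[
e^{-x\gamma}\frac{(x\gamma)^s}{(n)_s}\prod_i\binom{\mu_i}{a_i}.
\]
That is, $\bar\nu_{x\gamma}=\E[GR\,\bar U_{(N_1,\dots,N_m)}]$. By Lemma \ref{lem:RG} with $\zeta=x$,
\begin{equation}\label{eq:density}
\|\bar\nu_{x\gamma}-L_x\bar U\|\le\E\bigl[GR\,|1-e^{x^2\beta/2}R|\bigr]\to0,
\end{equation}
uniformly in $x$.

\emph{Step 2: Hellinger transforms.} Take finitely many $x_j\in[0,1]$, possibly depending on $n$, and exponents $\xi_j\ge0$ with $\sum_j\xi_j\le1$. Put
\[
\zeta=\sum_j\xi_jx_j,\qquad v=\sum_j\xi_jx_j^2,\qquad y_i=\prod_j(1+x_jz_i)^{\xi_j}-1,\qquad\theta_i=y_i\mu_i^2/n.
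\]
The inequality of arithmetic and geometric means gives $y_i\le\zeta z_i$. Also $y_i\ge0$, and $y_i\ge\log(1+y_i)\ge\zeta z_i-\zeta z_i^2$. Hence
\begin{equation}\label{eq:theta}
0\le\zeta q\mu_i-\theta_i\le\zeta\min(nq^2,q\mu_i),
\end{equation}
and Lemma \ref{lem:RG} applies. Taking total masses in \eqref{eq:identity}, we obtain
\[
\E\prod_jL_{x_j}^{\xi_j}=\exp\Bigl(\frac{\beta v}2+\sum_{i=1}^m(\theta_i-\zeta q\mu_i)\Bigr)\bigl(e^{-\zeta^2\beta/2}+o(1)\bigr).
\]
If $\beta>0$, then $z_1\to0$ and $y_1=\zeta z_1+\frac12(\zeta^2-v)z_1^2+O(z_1^3)$. Therefore
\[
\theta_1-\zeta q\mu_1=\tfrac\beta2(\zeta^2-v)+o(1).
\]
This also holds for $\beta=0$, by \eqref{eq:theta}. The term $i=1$ thus cancels the two factors involving $\beta$, and
\begin{equation}\label{eq:hellinger}
\E\prod_jL_{x_j}^{\xi_j}+o(1)=\exp\Bigl(\sum_{i=2}^m(\theta_i-\zeta q\mu_i)\Bigr)=\E\prod_j(L_{x_j}^*)^{\xi_j}\ge e^{-\zeta\Sigma(q)}.
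\end{equation}

\emph{Step 3: convergence in law.} Fix $x_1,\dots,x_J$. The vectors $(L_{x_j})_j$ and $(L^*_{x_j})_j$ have bounded means. Along a subsequence, they converge in law to vectors $\mathcal Z$ and $\mathcal Z^*$ in $[0,\infty)^J$. If all $\xi_j>0$ and $\sum_j\xi_j<1$, the products in \eqref{eq:hellinger} are uniformly integrable, by H\"older's inequality. Hence
\[
\E\prod_j\mathcal Z_j^{\xi_j}=\E\prod_j(\mathcal Z_j^*)^{\xi_j}\ge e^{-O(\sum_j\xi_j)}.
\]
Letting $\xi\to0$ shows that all coordinates are almost surely positive. The vectors of logarithms have equal finite Laplace transforms on an open set. So $\mathcal Z$ and $\mathcal Z^*$ have the same law.

\emph{Step 4: mixtures.} For $x,x'\in[0,1]$,
\[
\E\sqrt{L_x^*L_{x'}^*}=\exp\Bigl(-\frac12\sum_{i\ge2}\Bigl(\sqrt{\mu_i^2/n+xq\mu_i}-\sqrt{\mu_i^2/n+x'q\mu_i}\Bigr)^2\Bigr)\ge1-\frac{|x-x'|\Sigma(q)}2.
\]
Indeed, the $i$-th square is at most both $|x-x'|q\mu_i$ and $|x-x'|^2nq^2$. By Cauchy--Schwarz,
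\begin{equation}\label{eq:continuity}
\|\Pi_{xq}-\Pi_{x'q}\|=\E|L_x^*-L_{x'}^*|\le2\sqrt{|x-x'|\Sigma(q)}.
\end{equation}
This computation does not use \eqref{eq:window}. By \eqref{eq:hellinger}, the same bound holds for $\E|L_x-L_{x'}|$, up to a uniform $o(1)$.

In view of \eqref{eq:density}, we must compare $\E\min(1,\int L_x\,d\omega)$ with $\E\min(1,\int L_x^*\,d\omega)$. Rounding $x$ to a multiple of $1/J$ changes each by $O(J^{-1/2})+o(1)$. After rounding, their difference tends to zero by Step 3. Now let $J\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}

Given the classes of the steps, $\sigma$ is a class product with parameter $P$. Part (1) therefore follows from Lemma \ref{lem:sparse}.

For part (2), first suppose that $\mu\ne(1^n)$. Fix $A\ge1$. Since $\Sigma(1)=k\to\infty$, there is $q$ with $\Sigma(q)=A$, and $q\to0$ by \eqref{eq:Sigma}. Put
\[
\alpha=\PP(\bar\sigma\in\cdot\,,\ P\le q),\qquad\alpha^*=\E[\Pi_P;\,P\le q].
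\]
By Lemma \ref{lem:lower} and subadditivity, discarding the event $P>q$ changes each of the overlaps with $\bar U$ and $\Pi_0$ by at most $C/A$. As $A$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
\ov(\alpha,\bar U)=\ov(\alpha^*,\Pi_0)+o(1).
\end{equation}
We may assume that $nq^2\to\beta\in[0,\infty]$.

Suppose that $\beta=\infty$. By \eqref{eq:Sigma}, $qk\le A$ for large $n$, and so $k=o(\sqrt n)$. Lemma \ref{lem:sparse} gives
\[
\ov(\alpha,\bar U)=\E[(1-P)^k;\,P\le q]+o(1).
\]
On the other side, $\Pi_0(\mathbf 0)\ge1-k^2/n$ and $\Pi_P(\mathbf 0)=e^{-Pk}\Pi_0(\mathbf 0)$. Hence
\[
\ov(\alpha^*,\Pi_0)=\E[e^{-Pk};\,P\le q]+o(1).
\]
Since $kq^2\to0$, we obtain \eqref{eq:goal}.

Suppose that $\beta<\infty$. We have $nq\ge A\ge1$, so each term of $\Sigma(q)$ is at least $q$, and $mq\le A+1$. On the event $P\le q$, the class product is balanced. This is immediate under (a). Under (b), it holds for large $n$ because $P^{1/3}=O(n^{-1/6})$ while $\phi_s\ge n^{-0.1}$. Theorem \ref{thm:approx} therefore gives
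\[
\|\alpha-\E[\bar\nu_{nP};\,P\le q]\|\to0.
\]
Now \eqref{eq:goal} follows from Proposition \ref{prop:planted}, with $\omega=\PP(P/q\in\cdot\,,\ P\le q)$.

Finally, let $\mu=(1^n)$. Then (a) holds, and $P=p$ is deterministic. If $np\to\infty$, then $\Sigma(p)\to\infty$, and both distances tend to $1$ by Lemma \ref{lem:lower}. If $np\le A$, combine Theorem \ref{thm:approx}(2) with Proposition \ref{prop:planted}, taking $q=A/n$ and $\omega=\delta_{p/q}$.\qed

\subsection{Proof of Corollary \ref{cor:profile}}

By \eqref{eq:Sigma}, we have $1/n\le p_*\to0$. By \eqref{eq:continuity}, Lemma \ref{lem:lower} and \eqref{eq:Sigma},
\begin{equation}\label{eq:two}
d_{TV}(\Pi_{xp_*},\Pi_0)\le\sqrt x\quad(x\le1),\qquad d_{TV}(\Pi_{xp_*},\Pi_0)\ge1-C/x\quad(x\ge1).
\end{equation}
This proves the first assertion of (1).

Next let $L^*=d\Pi_p/d\Pi_0$. The Poisson generating function shows that $\log\E(L^*)^\xi$ is exactly the integral in \eqref{eq:Z}, with $\varrho_n$ and $p/p_*$ in place of $\varrho$ and $x$. The integrand is jointly continuous in $(u,x)\in[0,\infty]\times(0,\infty)$, so these integrals converge. They are $O(\xi)$ as $\xi\to0$, by \eqref{eq:theta}. As in Step 3 of Proposition \ref{prop:planted}, it follows that $\log L^*$ converges in law to a real random variable $Z$ satisfying \eqref{eq:Z}. Since $d_{TV}(\Pi_p,\Pi_0)=\E(1-L^*)_+$, part (1) is proved.

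For the lazy transposition shuffle, $P=(1-2/n)^{t'}$, where $t'$ is binomial with parameters $t$ and $1-1/n$. At $t=\lfloor\frac n2(\log(1/p_*)+c)\rfloor=O(n\log n)$, we get $P/p_*\to e^{-c}$ in probability. By Theorem \ref{thm:mix} and \eqref{eq:continuity}, the distance at this time is $d_{TV}(\Pi_{e^{-c}p_*},\Pi_0)+o(1)$. Part (2) now follows from part (1) and \eqref{eq:two}.\qed

\begin{thebibliography}{99}

\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.

\bibitem{DS} P.~Diaconis and M.~Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{GHS} R.~Goenka, J.~Hermon and D.~Schmid, Cutoff for generalised Bernoulli--Laplace urn models, arXiv:2511.10630.

\bibitem{GP} R.~Goenka and K.-I.~Prodromidis, Cutoff profile for the balanced generalized Bernoulli--Laplace model, arXiv:2610.28550.

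\bibitem{JS} V.~Jain and M.~Sawhney, Hitting time mixing for the random transposition walk, arXiv:2410.23944.

\bibitem{LS} M.~Larsen and A.~Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} 174 (2008), 645--687.

\bibitem{LC} L.~Le Cam, \emph{Asymptotic Methods in Statistical Decision Theory}, Springer, 1986.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NOT1} E.~Nestoridi and S.~Olesker-Taylor, Limit profiles for reversible Markov chains, \emph{Probab. Theory Related Fields} 182 (2022), 157--188.

\bibitem{NOT2} E.~Nestoridi and S.~Olesker-Taylor, Limit profile for projections of random walks on groups, arXiv:2209.12859.

\bibitem{OS} S.~Olesker-Taylor and D.~Schmid, Limit profile for the Bernoulli--Laplace urn, preprint, 2024.

\bibitem{OTT} S.~Olesker-Taylor, L.~Teyssier and P.~Th\'evenin, Sharp character bounds and cutoff for symmetric groups, arXiv:2503.12735.

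\bibitem{Sca} F.~Scarabotti, Time to reach stationarity in the Bernoulli--Laplace diffusion model with many urns, \emph{Adv. in Appl. Math.} 18 (1997), 351--371.

\bibitem{Shenk} J.~Shen, The $k$-cycle shuffling with repeated cards, arXiv:2603.27433.

\bibitem{Shen} J.~Shen, The cutoff profile for random transpositions on repeated cards in the full range of parameters, arXiv:2604.23890.

\bibitem{T20} L.~Teyssier, Limit profile for random transpositions, \emph{Ann. Probab.} 48 (2020), 2323--2343.

\bibitem{T26} L.~Teyssier, Cutoff profiles for conjugacy invariant random walks on symmetric groups, arXiv:2605.28770.

\bibitem{TT} L.~Teyssier and P.~Th\'evenin, Characters of symmetric groups: sharp bounds on virtual degrees and the Witten zeta function, arXiv:2411.04347.

\end{thebibliography}

\end{document}
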